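\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1.3in]{geometry}
\usepackage[small]{titlesec}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}

\title{\bf\Large Blackwell Dominance in Large Samples\\ without Large Deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of \citet*{mpst2021}: for a generic pair of
bounded experiments about a binary state, Blackwell dominance in large samples
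is equivalent to having higher R\'enyi divergences. The proof uses only
elementary calculus.

We show, by completing a square, that higher R\'enyi divergences turn into
Blackwell dominance, with room to spare, once a single truncated Gaussian signal
is added to both experiments. This signal can be reused indefinitely, and a
fixed number of extra samples is enough to simulate it. Dominance in large
samples follows.
\end{abstract}

\section{Introduction}

One experiment dominates another in the order of
\citet{blackwell1951,blackwell1953} if every decision maker finds it at least as
valuable. Many pairs of experiments are unranked, and some of these become
ranked when each is repeated independently many times.
\citet*{mpst2021}, henceforth MPST, determined when this happens for a binary
state. For a generic pair of bounded experiments, $n$ samples from $P$ dominate
$n$ samples from $Q$ for all large $n$ exactly when all the R\'enyi divergences
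of $P$ exceed those of $Q$.

The difficult direction is that the ranking of divergences is sufficient, and we
know of two proofs. The original one compares the tails of two random walks,
uniformly over thresholds, by means of quantitative large deviation bounds and
Fenchel conjugates. The other, due to \citet{farooq2024} for finite sample
spaces and to \citet{haapasalo2026} in general, applies a separation theorem for
preordered semirings \citep{fritz2021} after classifying the monotone
homomorphisms and derivations of a semiring of experiments.

We give an elementary proof of the full result (Theorem~\ref{thm:main}), whose
main step concerns just one sample from each experiment. It consists of three
observations. First, the Blackwell order asks that a certain function $D$ on the
real line be non-negative, while the R\'enyi order asks that the Laplace
transform of $D$ be positive. Second, adding the same independent signal to both
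experiments replaces $D$ by a convolution, and the convolution of $D$ with a
wide Gaussian density is, up to a positive factor, nearly a Laplace transform of
$D$. A suitable Gaussian signal therefore converts the R\'enyi ranking into a
Blackwell ranking (Proposition~\ref{prop:catalyst}). Third, one copy of this
signal serves any number of samples, so its fixed cost is eventually covered by
an arbitrarily small surplus per sample.

The closest argument to ours is in \citet*{mpst2024}, where truncated Gaussian
noise is used to rank two random variables by first-order stochastic dominance.
The Gaussian device is theirs. We adapt it to the Blackwell order and show that
it yields the large sample theorem. Other precedents are credited in
\S\ref{sec:literature}.

The definitions are collected in \S\ref{sec:model}. The theorem is stated in
\S\ref{sec:result} and proved in \S\ref{sec:proof}, and
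\S\ref{sec:literature} discusses related work. A short appendix allows the
dominant experiment to be unbounded.

\section{Model}\label{sec:model}

\subsection{Experiments}

The state is $\theta\in\{0,1\}$. An \emph{experiment} $P=(\Omega,P_0,P_1)$ is a
pair of mutually absolutely continuous Borel probability measures on a Polish
space. We work with its log-likelihood ratio
\[
  X=\log\frac{\dd P_1}{\dd P_0},
\]
which we always regard as a random variable \emph{under $P_0$}. Thus
$\E[\ee^X]=1$, and the essential extrema of $X$ satisfy
$\min[X]\le 0\le\max[X]$. The experiment is \emph{bounded} if both extrema are
finite, and \emph{trivial} if $X=0$ almost surely.

The product $P\otimes Q$ has distribution $P_\theta\times Q_\theta$ in state
$\theta$, and $P^{\otimes n}$ is the product of $n$ copies of $P$. The
log-likelihood ratio of a product is the independent sum of those of its
factors. Throughout, $X$, $Y$ and $Z$ are the log-likelihood ratios of
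experiments called $P$, $Q$ and $C$, and are taken to be independent.

\subsection{The Blackwell Order}

Under a uniform prior, the posterior probability of state $1$ after observing
$P$ is $\ee^X/(1+\ee^X)$. Its unconditional distribution $\pi$ has mean $1/2$
and is given by
\begin{equation}\label{eq:posterior}
  \int v\,\dd\pi
  =\E\left[\frac{1+\ee^X}{2}\,v\!\left(\frac{\ee^X}{1+\ee^X}\right)\right].
\end{equation}
Let $\tau$ be the corresponding distribution for $Q$. Then $P$ \emph{Blackwell
dominates} $Q$, written $P\succeq Q$, if $\int v\,\dd\pi\ge\int v\,\dd\tau$ for
every convex $v\colon(0,1)\to\R$. Because the two means agree, it is equivalent
to require this only for the functions $v(p)=(p-q)^+$ with $q\in(0,1)$
\citep[see][Theorem 3.A.1]{shaked2007}. This textbook description of the convex
order is the only result we take from the literature.

\begin{definition}
$P$ dominates $Q$ \emph{in large samples} if $P^{\otimes n}\succeq Q^{\otimes n}$
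for all sufficiently large $n$.
\end{definition}

\subsection{The R\'enyi Order}

For $\theta\in\{0,1\}$ and $t>0$, the divergences of \citet{renyi1961} are
\[
  R_P^\theta(t)=\frac{1}{t-1}\log\int
  \left(\frac{\dd P_\theta}{\dd P_{1-\theta}}\right)^{t-1}\dd P_\theta
  \quad(t\ne1),
  \qquad
  R_P^\theta(1)=\int\log\frac{\dd P_\theta}{\dd P_{1-\theta}}\,\dd P_\theta .
\]
They are additive over products, so $R^\theta_{P^{\otimes n}}=nR_P^\theta$. In
terms of $X$, we have $R_P^1(1)=\E[X\ee^X]$, $R_P^0(1)=-\E[X]$, and
\begin{equation}\label{eq:moments}
  \E[\ee^{tX}]=\ee^{(t-1)R_P^1(t)}\ \text{ for }t>0,
  \qquad
  \E[\ee^{tX}]=\ee^{-tR_P^0(1-t)}\ \text{ for }t<1 .
\end{equation}

\begin{definition}
$P$ dominates $Q$ \emph{in the R\'enyi order} if $R_P^\theta(t)>R_Q^\theta(t)$
for both states $\theta$ and every $t>0$.
\end{definition}

\section{Characterization of Dominance in Large Samples}\label{sec:result}

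A pair of experiments $P,Q$ is \emph{generic} if $\max[X]\neq\max[Y]$ and
$\min[X]\ne\min[Y]$. The following is Theorem 1 of MPST, who also show that
genericity cannot be dropped.

\begin{theorem}\label{thm:main}
Let $P$ and $Q$ be bounded and form a generic pair. Then $P$ dominates $Q$ in
large samples if and only if $P$ dominates $Q$ in the R\'enyi order.
\end{theorem}

We obtain it from a statement about a single sample.

\begin{proposition}\label{prop:catalyst}
Let $P$ and $Q$ be bounded and form a generic pair, and suppose $P$ dominates
$Q$ in the R\'enyi order. Then there are a bounded experiment $C$ and a
non-trivial experiment $S$ such that
\[
  P\otimes C\succeq Q\otimes S\otimes C .
\]
\end{proposition}

The experiment $C$ is a \emph{catalyst}: it makes the comparison possible and is
not used up. The experiment $S$ is a \emph{surplus}. In our construction $C$ is
a truncated Gaussian signal and $S$ is a slightly biased coin. MPST deduce the
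existence of a catalyst from Theorem~\ref{thm:main} (their Proposition 4). We
argue in the opposite direction.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In \S\ref{sec:bets} we express both orders through one function. Necessity of
the R\'enyi order is then immediate (\S\ref{sec:necessity}).
Proposition~\ref{prop:catalyst} is proved in \S\ref{sec:gaussian}, and
sufficiency is deduced from it in \S\ref{sec:sufficiency}.

\subsection{The Value of Information for Simple Bets}\label{sec:bets}

Consider a decision maker with a uniform prior who may accept or decline a bet
that pays $2\ee^{-u}$ in state $1$ and $-2$ in state $0$. Her gain from first
observing $P$ is
\begin{equation}\label{eq:V}
  V_P(u)=\E\big[(\ee^{X-u}-1)^+\big]-(\ee^{-u}-1)^+ ,\qquad u\in\R .
\end{equation}
Since $\E[\ee^{X-u}]=\ee^{-u}$, the identities
$(y-1)^+=y-\min\{y,1\}=y-1+(1-y)^+$ give two other expressions:
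\begin{align}
  V_P(u)&=\min\{\ee^{-u},1\}-\E\big[\min\{\ee^{X-u},1\}\big],\label{eq:Vmin}\\
  V_P(u)&=\begin{cases}
     \E\big[(\ee^{X-u}-1)^+\big]&\text{if }u\ge0,\\
     \E\big[(1-\ee^{X-u})^+\big]&\text{if }u\le0.
  \end{cases}\label{eq:Vcases}
\end{align}

\begin{lemma}\label{lem:V}
For any experiments $P$, $Q$ and $C$:
\begin{enumerate}[(i)]
\item $P\succeq Q$ if and only if $V_P\ge V_Q$ everywhere.
\item $V_P$ is continuous, takes values in $[0,1]$, and is positive exactly on
the open interval $(\min[X],\max[X])$.
\item $V_{P\otimes C}(a)-V_{Q\otimes C}(a)=\E\big[(V_P-V_Q)(a-Z)\big]$ for every
$a\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $q=\ee^u/(1+\ee^u)$, equation \eqref{eq:posterior} gives
$\int(p-q)^+\,\dd\pi(p)=\frac q2\,\E[(\ee^{X-u}-1)^+]$, which proves (i). In
(ii), continuity and the upper bound follow from \eqref{eq:Vmin}, and the rest
from \eqref{eq:Vcases}. For (iii), apply \eqref{eq:V} to $X+Z$ and to $Y+Z$,
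subtract, and condition on $Z$.
\end{proof}

By (i) and (iii), $P\succeq Q$ implies $P\otimes C\succeq Q\otimes C$. By (i)
and (ii), every experiment dominates a trivial one, and so $P\otimes C\succeq P$.
We use these two facts freely.

\begin{lemma}\label{lem:laplace}
For bounded $P$ and $Q$, $P$ dominates $Q$ in the R\'enyi order if and only if
\[
  \int_\R\big(V_P(u)-V_Q(u)\big)\,\ee^{tu}\,\dd u>0\quad\text{for every }t\in\R .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Vcases} and Tonelli's theorem, with the convention
$\int_0^x=-\int_x^0$,
\[
  \int_\R V_P(u)\,\ee^{tu}\,\dd u
  =\E\left[\int_0^X(\ee^{X-u}-1)\,\ee^{tu}\,\dd u\right].
\]
The inner integral equals $\big(\ee^{tX}-1-t(\ee^X-1)\big)/\big(t(t-1)\big)$ for
$t\notin\{0,1\}$. It equals $X\ee^X-\ee^X+1$ for $t=1$, and $\ee^X-1-X$ for
$t=0$. Taking expectations,
\[
  \int_\R V_P(u)\,\ee^{tu}\,\dd u=
  \begin{cases}
    \dfrac{\E[\ee^{tX}]-1}{t(t-1)}&\text{if }t\notin\{0,1\},\\[2ex]
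    R_P^1(1)&\text{if }t=1,\\[.5ex]
    R_P^0(1)&\text{if }t=0.
  \end{cases}
\]
By \eqref{eq:moments}, this is a strictly increasing function of $R_P^1(t)$ for
each $t>0$, and of $R_P^0(1-t)$ for each $t<1$. The same functions apply to $Q$.
\end{proof}

\subsection{The R\'enyi Order Is Necessary}\label{sec:necessity}

Suppose $P^{\otimes n}\succeq Q^{\otimes n}$ for some $n\ge1$. By
Lemma~\ref{lem:V}, the function $V_{P^{\otimes n}}-V_{Q^{\otimes n}}$ is
continuous and non-negative, and it is non-zero strictly between the distinct
numbers $n\max[X]$ and $n\max[Y]$. Its integral against every $\ee^{tu}$ is
therefore positive. By Lemma~\ref{lem:laplace}, $P^{\otimes n}$ dominates
$Q^{\otimes n}$ in the R\'enyi order. Dividing the divergences by $n$ gives the
same for $P$ and $Q$.

\subsection{A Gaussian Catalyst}\label{sec:gaussian}

We now prove Proposition~\ref{prop:catalyst}. By \eqref{eq:moments},
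$\E[\ee^{tX}]>\E[\ee^{tY}]$ for $t>1$ and for $t<0$. Taking $|t|$-th roots and
letting $t\to\pm\infty$ gives $\max[X]\ge\max[Y]$ and $\min[X]\le\min[Y]$. Both
inequalities are strict by genericity, so we can fix $\alpha$, $\beta$ and $b$
with
\[
  -b\le\min[X]<\alpha<\min[Y]\le\max[Y]<\beta<\max[X]\le b .
\]
The function $V_P$ is positive just to the right of $\beta$ and just to the left
of $\alpha$. By monotone convergence, there is a $T>0$ such that
\begin{equation}\label{eq:edges}
  \frac12\int_\beta^b V_P(u)\,\ee^{T(u-\beta)}\,\dd u\ge\beta-\alpha
  \quad\text{and}\quad
  \frac12\int_{-b}^\alpha V_P(u)\,\ee^{T(\alpha-u)}\,\dd u\ge\beta-\alpha .
\end{equation}

\paragraph{Step 1: The surplus.}
For $\eps\in(0,1)$, let $S_\eps$ be a coin toss that shows heads with
probability $1/2$ in state $0$ and $(1+\eps)/2$ in state $1$. Its likelihood
ratio is $1\pm\eps$. Put
\[
  D=V_P-V_Q,\qquad D_\eps=V_P-V_{Q\otimes S_\eps},\qquad
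  f_\eps(u)=D_\eps(u)\,\ee^{-\eps u^2/2}.
\]
We claim that for all small enough $\eps$:
\begin{enumerate}[(a)]
\item $|f_\eps|\le1$ everywhere, $f_\eps=0$ outside $[-b,b]$, and
$f_\eps\ge\frac12V_P\ge0$ on $[-b,\alpha]\cup[\beta,b]$.
\item $\int_{-b}^b f_\eps(u)\,\ee^{tu}\,\dd u>0$ for every $t\in[-T,T]$.
\end{enumerate}
For small $\eps$, the log-likelihood ratio of $Q\otimes S_\eps$ lies in
$[\alpha,\beta]$, and $\ee^{-\eps b^2/2}\ge\frac12$. Then (a) follows from
Lemma~\ref{lem:V}(ii). Next, \eqref{eq:Vmin} shows that $f_\eps\to D$ pointwise
as $\eps\to0$, so $\int_{-b}^b|f_\eps-D|\,\dd u\to0$ by bounded convergence. The
integral in (b) thus converges, uniformly on $[-T,T]$, to
$\int_{-b}^bD(u)\,\ee^{tu}\,\dd u$. This limit is continuous in $t$, and it is
positive by Lemma~\ref{lem:laplace}, since $D$ vanishes outside $[-b,b]$. Hence
(b) holds for small $\eps$. Fix such an $\eps$ and let $S=S_\eps$.

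\paragraph{Step 2: Completing the square.}
Let $M=b+T/\eps$, and let $W$ have density $\gamma\,\ee^{-\eps w^2/2}$ on
$[-M,M]$, where $\gamma>0$ is a normalizing constant. For any $a\in\R$, write
$t=\eps a$. Substituting $u=a-w$ and expanding $(a-u)^2$,
\begin{equation}\label{eq:square}
  \E[D_\eps(a-W)]
  =\gamma\,\ee^{-\eps a^2/2}\int_{a-M}^{a+M}f_\eps(u)\,\ee^{tu}\,\dd u .
\end{equation}
We show that the last integral is non-negative.

If $|t|\le T$, the range of integration contains $[-b,b]$, and the integral is
positive by (b).

If $t>T$, then $a+M>b$. When $a-M\ge\beta$, the integrand is non-negative by
(a). Otherwise the range of integration contains $[\beta,b]$. The integrand can
be negative only on $[\alpha,\beta]$, where it is at least $-\ee^{t\beta}$. So
the integral is at least
\[
  \ee^{t\beta}\left(\frac12\int_\beta^bV_P(u)\,\ee^{t(u-\beta)}\,\dd u
  -(\beta-\alpha)\right),
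\]
which is non-negative by \eqref{eq:edges}. The case $t<-T$ is the mirror image,
with $[-b,\alpha]$, $\ee^{t\alpha}$ and the second inequality in
\eqref{eq:edges}.

\paragraph{Step 3: The catalyst.}
Let $\kappa=\log\E[\ee^W]$. Define an experiment $C$ on $[-M,M]$ by taking $C_0$
to be the distribution of $W$ and $\dd C_1(w)=\ee^{w-\kappa}\,\dd C_0(w)$. Its
log-likelihood ratio $Z=W-\kappa$ satisfies $|Z|\le2M$. By
Lemma~\ref{lem:V}(iii) and Step 2, for every $a$,
\[
  V_{P\otimes C}(a)-V_{Q\otimes S\otimes C}(a)=\E[D_\eps(a+\kappa-W)]\ge0 .
\]
Lemma~\ref{lem:V}(i) now gives Proposition~\ref{prop:catalyst}.\qed

\subsection{The R\'enyi Order Is Sufficient}\label{sec:sufficiency}

It remains to remove the catalyst. For this we note that any bounded experiment
is dominated by enough samples from any non-trivial one.

\begin{lemma}\label{lem:simulate}
Let $P$ be non-trivial, and let the log-likelihood ratio of $C$ lie in $[-c,c]$.
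Then $R_P^1(1/2)>0$, and $P^{\otimes k}\succeq C$ whenever
$k\,R_P^1(1/2)\ge3c$.
\end{lemma}

\begin{proof}
Let $\rho=\E[\ee^{X/2}]=\ee^{-R_P^1(1/2)/2}$. Jensen's inequality gives
$\rho<1$, and the condition on $k$ says that $\rho^k\le\ee^{-3c/2}$. For
$|u|\ge c$ we have $V_C(u)=0\le V_{P^{\otimes k}}(u)$. For $|u|<c$, let
$X_1,\dots,X_k$ be independent copies of $X$. Since $\min\{y,1\}\le\sqrt y$,
\[
  \E\big[\min\{\ee^{X_1+\dots+X_k-u},1\}\big]
  \le\ee^{-u/2}\rho^k\le\ee^{-c-u}\le\E\big[\min\{\ee^{Z-u},1\}\big].
\]
By \eqref{eq:Vmin}, $V_{P^{\otimes k}}(u)\ge V_C(u)$ for these $u$ as well.
\end{proof}

Suppose that $P$ dominates $Q$ in the R\'enyi order. In particular, $P$ is
non-trivial. Take $C$ and $S$ from Proposition~\ref{prop:catalyst}. Applying
$P\otimes C\succeq Q\otimes S\otimes C$ to $m$ copies of $P$, one at a time and
always with the same copy of $C$, gives
\[
  P^{\otimes m}\otimes C\succeq Q^{\otimes m}\otimes S^{\otimes m}\otimes C .
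\]
By Lemma~\ref{lem:simulate}, we can fix $k$ with $P^{\otimes k}\succeq C$. By
the same lemma, $S^{\otimes m}\succeq Q^{\otimes k}$ for all large $m$. For
every such $m$,
\[
  P^{\otimes(m+k)}
  \;\succeq\;P^{\otimes m}\otimes C
  \;\succeq\;Q^{\otimes m}\otimes S^{\otimes m}\otimes C
  \;\succeq\;Q^{\otimes m}\otimes S^{\otimes m}
  \;\succeq\;Q^{\otimes(m+k)} .
\]
Thus $P$ dominates $Q$ in large samples, and Theorem~\ref{thm:main} is
proved.\qed

\subsection{A Sufficient Sample Size}

The argument also supplies a sample size. Let $b$, $T$ and $\eps$ be as in
\S\ref{sec:gaussian}. The log-likelihood ratios of $C$ and $Q^{\otimes k}$ are
bounded in absolute value by $2(b+T/\eps)$ and $kb$, and
$R_S^1(1/2)=-\log\frac{1+\sqrt{1-\eps^2}}{2}\ge\eps^2/4$. By
Lemma~\ref{lem:simulate}, $P^{\otimes n}\succeq Q^{\otimes n}$ therefore holds
for all
\[
  n\ge k\left(1+\frac{12\,b}{\eps^2}\right),
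  \qquad\text{where}\quad
  k=\left\lceil\frac{6(b+T/\eps)}{R_P^1(1/2)}\right\rceil .
\]
Theorem 4 of MPST gives a different bound, in terms of a gap between Fenchel
conjugates. We do not claim that ours is smaller.

\section{Discussion and Related Literature}\label{sec:literature}

\paragraph{Earlier Proofs.}
The sufficiency proof of MPST reduces the Blackwell order to stochastic
dominance between ``perfected'' log-likelihood ratios, and then to tail
comparisons in each state. These comparisons need a lower bound of Cram\'er
type, a uniform separation of two Fenchel conjugates, and an analysis of four
ranges of thresholds. A related large deviation argument appears in
\citet{aubrun2008}. Our starting point is essentially the same as that of MPST:
Lemma~\ref{lem:V}(i) is classical, and it is equivalent to their Theorem 3
because $\E[\min\{\ee^X,\ee^u\}]$ is the distribution function of their
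perfected log-likelihood ratio. The saving comes afterwards. Identity
\eqref{eq:square} replaces all of the large deviation analysis, and the only
estimate we make on a sum of many random variables is the one-line bound in
Lemma~\ref{lem:simulate}.

The algebraic proofs of \citet{farooq2024} and \citet{haapasalo2026} also avoid
large deviations, but rest on the Vergleichsstellensatz of \citet{fritz2021},
whose proof requires a substantial theory. In return they apply to any finite
number of states. Our argument does not, since it depends on the one-parameter
family of bets in \S\ref{sec:bets}.

\paragraph{Catalysts and Positive Convolutions.}
That a positivity condition on a transform can produce a non-negative
convolution is an old idea. For polynomials it goes back to Poincar\'e and to
\citet{polya1928}, and continuous versions are studied by \citet{diamond1978}
and \citet{katkova2001}. \citet{turgut2007} uses the polynomial version to
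construct catalysts for majorization, and his argument contains discrete
counterparts of Lemma~\ref{lem:V}(iii) and Lemma~\ref{lem:laplace}. He needs a
further approximation argument to pass from lattice distributions to general
finite ones. \citet*{pst2020} study the ranking of random variables under
independent noise, and \citet*{mpst2024} use a truncated Gaussian for this
purpose when the variables are bounded. Step 2 of \S\ref{sec:gaussian} is an
adaptation of the latter construction.

Reusing a catalyst to spread its cost over many copies is standard in the theory
of resources \citep[see][]{fritz2017,vrana2022}, and Lemma~\ref{lem:simulate} is
an explicit binary case of the ``power universality'' used by
\citet{farooq2024}. A catalyst alone gives only
$P^{\otimes(m+k)}\succeq Q^{\otimes m}$. The surplus $S$, which comes out of the
same limit that fixes the variance of the Gaussian, is what makes the two sample
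sizes equal. Our contribution is to combine these ideas into a direct proof of
Theorem~\ref{thm:main}.

\appendix
\bigskip
\begin{center}{\bf\Large Appendix}\end{center}

\section{Unbounded Dominant Experiments}

MPST show in their online appendix that Theorem~\ref{thm:main} holds when only
$Q$ is bounded, with the divergences of $P$ and the extrema of $X$ allowed to be
infinite. Our proof covers this case after one adjustment.

Lemmas~\ref{lem:V} and \ref{lem:simulate} do not assume that $P$ is bounded. The
formula for $\int V_P(u)\,\ee^{tu}\,\dd u$ in Lemma~\ref{lem:laplace} holds in
$[0,\infty]$, and the corresponding integral for $Q$ is finite. So that lemma
and \S\ref{sec:necessity} remain valid.

In \S\ref{sec:gaussian}, choose $\alpha$ and $\beta$ as before, then any
$b>\max\{|\alpha|,|\beta|\}$, and then $T$ satisfying \eqref{eq:edges}.
Increasing $b$ preserves \eqref{eq:edges}. Since $D\ge0$ outside
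$[\alpha,\beta]$, the continuous functions
$t\mapsto\int_{-b}^bD(u)\,\ee^{tu}\,\dd u$ increase with $b$, and their
pointwise limit is positive by Lemma~\ref{lem:laplace}. The open sets on which
they are positive are nested and cover the compact interval $[-T,T]$, so one of
them contains it. Fix such a $b$, and carry out Steps 1 and 2 with $D$ and
$D_\eps$ set to zero outside $[-b,b]$. This change can only lower $D_\eps$, so
$\E[D_\eps(a-W)]\ge0$ holds for the original function too. Step 3 and
\S\ref{sec:sufficiency} are unchanged.

\end{document}
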